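\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Hardy}{\mathbf I}
\newcommand{\BoxC}[2]{[#1,#2]_{\mathrm{Box}}}
\newcommand{\CE}[2]{[#1,#2]_{\mathrm{CE}}}

\title[A short proof of the Carleson embedding on products of trees]{A short proof of the weighted Carleson embedding on products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Paparizos and Psaromiligkos that the box condition implies the Carleson embedding on a product of $n$ trees, for every measure and every weight satisfying their corner condition. We obtain the same constants, including the sharp coefficient $4^n$ for product weights. In place of their estimates for traces of matrix powers, we use the equation satisfied by an extremal function and one application of the Cauchy--Schwarz inequality.
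\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:main}

Why should testing on single boxes control the Carleson embedding on a product of arbitrarily many trees? Paparizos and Psaromiligkos \cite{PP} recently proved that it does, for any measure, as long as the weight is a product or satisfies a more general \emph{corner condition}. The purpose of this note is to give a simpler proof of their theorem.

On one tree, no assumption on the weight is needed; see for instance \cite{NTV}. On two trees, testing on boxes is insufficient for general weights, by the examples in \cite{Carleson} and \cite{MPVcounter}. For product weights, the theorem was proved on two trees by Arcozzi, Mozolyako, Psaromiligkos, Volberg and Zorin-Kranich \cite{AMPVZ}, and on three trees by the last four of these authors \cite{MPVZ}. Both proofs rest on substitutes for the maximum principle, and \cite{MPVfailure} describes the obstacles to extending them to four trees.

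The proof in \cite{PP} is the only earlier one we know of that covers every dimension. It bounds the Gram matrix of the embedding by a sum of $2^n$ matrices $T_S$, and compares each of them with a triangular matrix $F$. Its main step is an inequality between the traces of $(T_ST_S^*)^k$ and $(F^*F)^k$ for every $k$. The traces are expanded as cyclic sums in $4k$ variables, the second sum is reindexed in two ways, the three expansions are compared, and norms are recovered as $k\to\infty$.

We work instead with a single function, an extremizer of the embedding. Its potential is a sum over ancestors in all $n$ coordinates. The new observation is that \emph{the same sum, taken only in the coordinates outside $S$, is the right weight for Cauchy--Schwarz on the piece indexed by $S$}. Verifying this takes the two lines \eqref{eq:first} and \eqref{eq:second}. The matrix $F$, the powers, the traces and the passage to the limit are then no longer needed.

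Three elementary ideas are kept from \cite{PP}: applying the box condition to the intersection of two boxes, splitting into $2^n$ pieces, and absorbing the embedding constant at the end. The use of an auxiliary weight in Cauchy--Schwarz goes back to Schur's test \cite{Schur}; see also Remark~\ref{rem:schur}. As reported in \cite[Section~1]{PP}, Psaromiligkos' thesis contains a proof by Schur's test on one tree, following a suggestion of M.~Christ, with an auxiliary function whose construction does not carry over to products. The proofs below do not rely on any result of these works.

\subsection*{Trees, weights, and the two constants}

Let $T_1,\dots,T_n$ be nonempty finite rooted trees, each ordered so that descendants are smaller, and give $T^n=T_1\times\dots\times T_n$ the product order. A measure $\mu$ and a weight $w$ are both functions $T^n\to[0,\infty)$. We use the notation of \cite{PP}:
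\[
(\Hardy g)(\alpha)=\sum_{\beta\ge\alpha}g(\beta),\qquad
(\Hardy^*g)(\alpha)=\sum_{\beta\le\alpha}g(\beta),\qquad
\E_w[g]=\sum_{\alpha\in T^n}w(\alpha)\,|(\Hardy^*g)(\alpha)|^2.
\]
The \emph{box constant} $\BoxC w\mu$ and the \emph{embedding constant} $\CE w\mu$ are the smallest $B\ge0$ and $C\ge0$, respectively, such that
\begin{align}
\sum_{\alpha\le\gamma}w(\alpha)(\Hardy^*\mu)(\alpha)^2&\le B\,(\Hardy^*\mu)(\gamma)
&&(\gamma\in T^n),\label{eq:box}\\
\E_w[f\mu]&\le C\,\|f\|_{L^2(\mu)}^2
&&(f\in L^2(\mu)).\label{eq:CE}
\end{align}
Both are finite because $T^n$ is finite. Taking for $f$ the indicator of the box $\{\alpha:\alpha\le\gamma\}$ shows that $\BoxC w\mu\le\CE w\mu$. For product weights the converse reads as follows.

\begin{theorem}[{\cite[Theorem~1.1]{PP}}]\label{thm:product}
Let $n\ge1$ and $w(\alpha)=w_1(\alpha_1)\cdots w_n(\alpha_n)$ with $w_j\ge0$. Every measure $\mu$ on $T^n$ satisfies
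\[
\CE w\mu\le4^n\BoxC w\mu.
\]
No coefficient smaller than $4^n$ works for all trees and measures, even when $w\equiv1$.
\end{theorem}

For $S\subseteq\{1,\dots,n\}$, called a \emph{split}, we write the vertices of $T^n$ as pairs. The first entry, denoted by $a$ or $u$, lies in $\prod_{j\in S}T_j$. The second, denoted by $b$ or $v$, lies in $\prod_{j\notin S}T_j$. An empty product is a single point.

\begin{definition}[Corner condition, \cite{PP}]
A finite number $K_S\ge1$ is a \emph{corner constant} of $w$ for the split $S$ if
\begin{equation}\label{eq:corner}
w(a,v)\,w(u,b)\le K_S\,w(a,b)\,w(u,v)\qquad\text{whenever } a\le u,\ b\le v.
\end{equation}
For the empty and the full split we always take $K_S=1$. The \emph{unit corner condition} means that one can take $K_S=1$ for all $S$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1.2]{PP}}]\label{thm:corner}
Let $n\ge1$, and let $w$ have a corner constant $K_S$ for each split $S$. Every measure $\mu$ on $T^n$ satisfies
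\begin{equation}\label{eq:main}
\CE w\mu\le\bigg(\sum_{S\subseteq\{1,\dots,n\}}\sqrt{K_S}\bigg)^2\BoxC w\mu.
\end{equation}
In particular, if $K_S\le K$ for all $S$, then
\begin{equation}\label{eq:uniform}
\CE w\mu\le\big(2+(2^n-2)\sqrt K\big)^2\BoxC w\mu\le4^nK\,\BoxC w\mu.
\end{equation}
Under the unit corner condition the coefficient is $4^n$, and it is best possible.
\end{theorem}

Section~\ref{sec:proofs} contains the proof of Theorem~\ref{thm:corner}, followed by that of Theorem~\ref{thm:product}. The extension to infinite trees and the applications to Dirichlet spaces on the polydisc in \cite{PP} use these theorems only through their statements, so we do not repeat them.

\section{Proof of the Main Result}\label{sec:proofs}

We abbreviate
\[
B=\BoxC w\mu,\quad C=\CE w\mu,\quad m=\Hardy^*\mu,\quad c=wm^2,\quad
\|g\|_w^2=\sum_{\alpha\in T^n}w(\alpha)|g(\alpha)|^2.
\]
The box condition \eqref{eq:box} then says that $\Hardy^*c\le Bm$. In proving \eqref{eq:main} we may assume $C>0$.

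Write $\alpha\sim\beta$ if $\alpha_j$ and $\beta_j$ are comparable for every $j$, and in that case let $\alpha\wedge\beta$ be their coordinatewise minimum. The ancestors of a vertex in a tree form a chain. Hence the set $\{\gamma:\gamma\le\alpha,\ \gamma\le\beta\}$ equals $\{\gamma:\gamma\le\alpha\wedge\beta\}$ if $\alpha\sim\beta$, and is empty otherwise.

\begin{lemma}\label{lem:extremal}
There is a function $h\ge0$ on $T^n$ with $\|h\|_w>0$ such that
\begin{equation}\label{eq:eigen}
Ch(\alpha)=\sum_{\beta\sim\alpha}m(\alpha\wedge\beta)\,(wh)(\beta)\qquad(\alpha\in T^n),
\end{equation}
and such that the potential $V=\Hardy(wh)$ satisfies
\begin{equation}\label{eq:super}
\Hardy^*(cV)\le BC\,h\qquad\text{on }T^n.
\end{equation}
\end{lemma}

\begin{proof}
Since $L^2(\mu)$ is finite dimensional, equality holds in \eqref{eq:CE} for some $f$ of norm one. Replacing $f$ by $|f|$ does not decrease the energy, so we may take $f\ge0$. Put $h=\Hardy^*(f\mu)$. Then $\|h\|_w^2=C>0$.

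The quadratic form $g\mapsto C\|g\|_{L^2(\mu)}^2-\E_w[g\mu]$ on real functions is nonnegative and vanishes at $f$. Its partial derivatives at $f$ are therefore zero, which says that $Cf\mu=\mu V$. Applying $\Hardy^*$ gives $Ch=\Hardy^*(\mu V)$. Now, for any function $\rho$ on $T^n$,
\[
\Hardy^*(\rho V)(\alpha)
=\sum_{\gamma\le\alpha}\rho(\gamma)\sum_{\beta\ge\gamma}(wh)(\beta)
=\sum_{\beta\sim\alpha}(\Hardy^*\rho)(\alpha\wedge\beta)\,(wh)(\beta).
\]
The choice $\rho=\mu$ gives \eqref{eq:eigen}. The choice $\rho=c$, together with $\Hardy^*c\le Bm$ and \eqref{eq:eigen}, gives \eqref{eq:super}.
\end{proof}

Fix this $h$. For a split $S$, consider the following part of the sum in \eqref{eq:eigen}:
\[
h_S(a,v)=\sum_{u\ge a}\ \sum_{b\le v}m(a,b)\,(wh)(u,b).
\]

\begin{lemma}\label{lem:split}
For every split $S$ we have $\|h_S\|_w^2\le K_S\,BC\,\|h\|_w^2$.
\end{lemma}

\begin{proof}
Carry out the sums defining $\Hardy(wh)$ and $\Hardy^*(cV)$ in the second entry only:
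\[
p(u,b)=\sum_{v\ge b}(wh)(u,v),\qquad q(a,v)=\sum_{b\le v}(cV)(a,b).
\]
Summing in the first entry completes them, that is, $\sum_{u\ge a}p(u,b)=V(a,b)$ and $\sum_{a\le u}q(a,v)=\Hardy^*(cV)(u,v)$. With \eqref{eq:super}, this gives
\begin{align}
\sum_{u\ge a}\ \sum_{b\le v}c(a,b)\,p(u,b)
&=\sum_{b\le v}(cV)(a,b)=q(a,v),\label{eq:first}\\
\sum_{a\le u}\ \sum_{v\ge b}w(u,v)\,q(a,v)
&=\sum_{v\ge b}w(u,v)\,\Hardy^*(cV)(u,v)\le BC\,p(u,b).\label{eq:second}
\end{align}

Let $r=wh^2/p$ where $p>0$, and $r=0$ elsewhere. Since $p\ge wh\ge0$, we have $pr=wh^2$ everywhere. For $a\le u$ and $b\le v$, the corner condition \eqref{eq:corner} yields
\begin{align*}
w(a,v)\big[m(a,b)\,(wh)(u,b)\big]^2
&=w(a,v)\,w(u,b)\,m(a,b)^2\,(pr)(u,b)\\
&\le K_S\,\big[c(a,b)\,p(u,b)\big]\,\big[w(u,v)\,r(u,b)\big].
\end{align*}
Take square roots and sum over $u\ge a$ and $b\le v$. By Cauchy--Schwarz and \eqref{eq:first},
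\[
w(a,v)\,h_S(a,v)^2\le K_S\,q(a,v)\sum_{u\ge a}\ \sum_{b\le v}w(u,v)\,r(u,b).
\]
Finally, sum over $(a,v)$ and use \eqref{eq:second}:
\[
\|h_S\|_w^2
\le K_S\sum_{(u,b)}r(u,b)\sum_{a\le u}\ \sum_{v\ge b}w(u,v)\,q(a,v)
\le K_S\,BC\sum_{(u,b)}(pr)(u,b).
\]
The last sum is $\|h\|_w^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
The term of \eqref{eq:eigen} indexed by $\beta$ occurs in $h_S(\alpha)$ for $S=\{j:\alpha_j\le\beta_j\}$. All terms are nonnegative, so $0\le Ch\le\sum_Sh_S$. By Lemma~\ref{lem:split},
\[
C\|h\|_w\le\sum_S\|h_S\|_w\le\Big(\sum_S\sqrt{K_S}\Big)\sqrt{BC}\,\|h\|_w.
\]
Dividing by $\sqrt C\,\|h\|_w>0$ and squaring proves \eqref{eq:main}. Two of the $2^n$ constants $K_S$ equal one, and \eqref{eq:uniform} follows. The weight $w\equiv1$ satisfies the unit corner condition, so the example in the next proof gives the sharpness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
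For a product weight, \eqref{eq:corner} is an equality with $K_S=1$, so the upper bound is a case of \eqref{eq:main}.

For sharpness we use the classical example for Hardy's inequality, in a slight variant of the form it takes in \cite{PP}. Let $1\le M<N$, and let $T=\{M,\dots,N\}$ be the tree with root $M$ in which $j+1$ is the only child of $j$. Set
\[
w\equiv1,\qquad \mu(j)=\frac1{j(j+1)},\qquad f(j)=\frac{j+1}{\sqrt j}.
\]
Then $(\Hardy^*\mu)(j)\le1/j$, so that
\begin{equation}\label{eq:pointwise}
(\Hardy^*\mu)^2\le\Big(1+\frac1M\Big)\mu\qquad\text{on }T.
\end{equation}
Also $\Hardy^*(f\mu)(j)=\sum_{i=j}^Ni^{-3/2}\ge2(j^{-1/2}-N^{-1/2})$. For fixed $M$ and $N\to\infty$ we get
\begin{gather*}
\E_1[f\mu]\ge4\sum_{j=M}^N\big(j^{-1/2}-N^{-1/2}\big)^2=4\log N+O(1),\\
\|f\|_{L^2(\mu)}^2=\sum_{j=M}^N\frac{j+1}{j^2}=\log N+O(1).
\end{gather*}
On the product of $n$ copies of $T$, take $\nu=\mu^{\otimes n}$ and the test function $f^{\otimes n}$. The energy and the norm both factor, so $\CE1\nu\ge4^n-o(1)$. By \eqref{eq:pointwise} we have $(\Hardy^*\nu)^2\le(1+1/M)^n\nu$, and summing over a box gives $\BoxC1\nu\le(1+1/M)^n$. Letting $N\to\infty$ and then $M\to\infty$ rules out every coefficient smaller than $4^n$.
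\end{proof}

\begin{remark}[Nonproduct weights]
It is stated in \cite[Section~1]{PP} that, for $n\ge2$, the coefficient $4^n$ is also sharp among nonproduct weights with the unit corner condition. To see this, raise the weight in the example to $1+\varepsilon$ at the maximal vertex of $T^n$. The new weight is not a product, and the ratio of the embedding constant to the box constant changes by a factor of at most $1+\varepsilon$. Condition \eqref{eq:corner} still holds with $K_S=1$: it is an equality if $(a,v)$ or $(u,b)$ is the maximal vertex, and otherwise its left side is $1$.
\end{remark}

\begin{remark}[Relation to Schur's test]\label{rem:schur}
Let $X$ and $Y$ be the matrices whose entries in row $(a,v)$ and column $(u,b)$ are $c(a,b)$ and $w(u,v)$, respectively, when $a\le u$ and $b\le v$, and zero otherwise. Then \eqref{eq:first} and \eqref{eq:second} read $Xp=q$ and $Y^*q\le BCp$. The rest of the proof of Lemma~\ref{lem:split} is Schur's argument, applied to the entrywise geometric mean of $X$ and $Y$. Bounds for the norm of such a mean by the square root of the spectral radius of $Y^*X$ are known in general; see \cite{DP} and \cite[Section~4]{Peperko}. What is specific to the embedding problem is the explicit pair $p,q$.
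\end{remark}

\end{document}
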